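\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}\newcommand{\ee}{\mathrm e}\newcommand{\ii}{\mathrm i}
\newcommand{\TT}{\mathsf T}\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\Std}{Std}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\df}{def}\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cum}{Cum}\DeclareMathOperator{\rad}{rad}
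\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\tr}{tr}
\newcommand{\Dim}{\operatorname{Dim}_t}

\begin{document}

\title[Asymptotics of graded decomposition numbers]{On the asymptotics of graded
decomposition numbers\\ for Hecke and Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem, with an explicit variance, for the
Khovanov--Lauda--Rouquier grading on cyclotomic Hecke algebras. It locates the
bulk of the graded decomposition numbers of a typical standard module, for every
weighting and in every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

The group algebras of symmetric groups, and more generally the Hecke algebras of
type $G(l,1,n)$, carry a grading discovered by Brundan--Kleshchev and Rouquier
\cite{BK1,Rou}. Webster \cite{Web} extended it to category $\mathcal O$ of the
rational Cherednik algebra. Over $\CC$ the resulting graded decomposition
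numbers are coefficients of canonical bases \cite{BK2,Los,RSVV,Web}. Bowman, Cox
and Speyer \cite{BCS} computed a family of them by reading the degree of a
tableau as the output of Soergel's cancellation-free algorithm along a path. In
positive characteristic the canonical bases can give the wrong answer even for
large primes \cite{Wil,Spe}.

These descriptions are recursive, and do not show what a large standard module
looks like. In this paper we ask in which degrees most of such a module lies, and
in which degrees most of its composition factors lie. Both questions have answers
which depend neither on the field nor on the weighting.

Fix $e\geq2$, a level $l$ and a multicharge $\kappa\in(\ZZ/e\ZZ)^l$, and put
\begin{equation}\label{sigma}\tag{$\ast$}
\sigma^2=\frac{32\sqrt l}{9\pi e^2}\sum_{j=1}^{e-1}\sin^3\frac{\pi j}{e}.
\end{equation}
We weight each multipartition $\lambda$ of $n$ by the share of the Hecke algebra
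occupied by its cell; this is the Plancherel measure. Theorem \ref{clt} states
that, for almost all $\lambda$, the graded dimension of the Specht module
$S_\theta(\lambda)$ is asymptotically Gaussian, with
\[
\text{centre }\ \frac{ln}{2e}\qquad\text{and width }\ \sigma n^{3/4}.
\]
The weighting $\theta$ is arbitrary and may vary with $n$.

Graded dimensions of simple modules are symmetric, and this transfers the
concentration to decomposition numbers. Over any field, almost all of
$S_\theta(\lambda)$ consists of composition factors shifted by
$ln/2e+O(n^{3/4})$ (Theorem \ref{decomp}). For the rational Cherednik algebra we
deduce a cutoff in the radical filtration of a standard module: the rank of
$\rad^k\Delta(\lambda)$ is almost full until $k$ is close to $ln/2e$, and
negligible soon afterwards (Corollary \ref{radical}). In level one we obtain the
limit law for the graded dimension of $\mathbb F_p\mathfrak S_n$, and we locate
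almost all elementary divisors of a typical Gram matrix at a complex root of
unity (Section \ref{levelone}).

The results are statistical. They do not compute individual decomposition
numbers, nor do they identify the labels of the typical composition factors.

The closest earlier work known to us is that of Rostam, who found the
fluctuations of the $e$-core of a Plancherel partition \cite{Ros1} and the limit
shape of its $e$-regularisation \cite{Ros2}. Exact formulas for graded dimensions
of Specht modules are studied in \cite{GD}. We use the free fermion description
of Plancherel growth \cite{Oko,OR,PS,BO} and the method of cumulants
\cite{CL,Sos}. The degree differs from the statistics usually treated in this
way: it depends on the whole history of the diagram, and it couples nodes which
are arbitrarily far apart. Section \ref{one} bounds its cumulants, and Section
\ref{two} evaluates its variance.

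Here is a small example. Let $l=1$, $e=2$ and $n=4$. There are two simple
modules, $D$ and $D'$, of graded dimensions $1$ and $t^{-1}+t$, and the Specht
modules are as follows.
\[
\begin{array}{c|ccccc}
\lambda&(1^4)&(2,1^2)&(2^2)&(3,1)&(4)\\\hline
\text{Plancherel measure}&1/24&9/24&4/24&9/24&1/24\\
\Dim S(\lambda)&1&t^{-1}+2t&1+t^2&2t+t^3&t^2\\
\text{composition factors}&D&D'+tD&tD'&tD+t^2D'&t^2D
\end{array}
\]
The composition factors with shifts $0$, $1$ and $2$ account for $7$, $10$ and
$7$ of the $24$ dimensions of the algebra. For large $n$ the shifts in
characteristic zero range from $0$ to $\lfloor n/2\rfloor$. We shall see that
those within $O(n^{3/4})$ of $n/4$ account for almost everything.

\section{Random paths of multipartitions}\label{one}

In this section we regard a pair of tableaux as a path in continuous time, and
bound the cumulants of its degree. All constants may depend on $e$, $l$ and the
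order of the cumulant, but never on the weighting. We write $\ee$ for the base of
the natural logarithm and $\ii=\sqrt{-1}$.

\subsection{Combinatorial preliminaries}

A \emph{weighting} is a tuple $\theta\in\RR^l$ with
$\theta_m-\theta_{m'}\notin\ZZ$ for $m\neq m'$. (We scale the ghost distance of
\cite{BCS,Web} to be $1$.) The node $(r,c,m)$ lies on the \emph{diagonal}
$(c-r,m)$. The diagonal $a=(x,m)$ has \emph{residue}
$\res a=\kappa_m+x\in\ZZ/e\ZZ$ and \emph{position} $\theta_m-x$. We write
$a\sim b$ if $\res a=\res b$. We let $\sgn(a,b)$ be $1$, $0$ or $-1$ according as
the position of $b$ is greater than, equal to or less than that of $a$.

For an $l$-multipartition $\lambda$, let $h_b(\lambda)$ be $1$ if the diagonal
$b$ contains an addable node, $-1$ if it contains a removable node, and $0$
otherwise. A standard tableau $\TT\in\Std(\lambda)$ is a chain
$\emptyset=\lambda^0\subset\dots\subset\lambda^n=\lambda$ in which one node is
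added at each step.

\begin{defn}
If the $k$th node of $\TT$ lies on the diagonal $a_k$, then
\[
\deg\TT=\sum_{k=1}^n\ \sum_{b\sim a_k,\ \sgn(a_k,b)=1}h_b(\lambda^{k-1}).
\]
We define $\codeg\TT$ in the same way, with $\sgn(a_k,b)=-1$.
\end{defn}

If $\lambda$ has $n_i$ nodes of residue $i$, then
\begin{equation}\label{hub}
H_i:=\sum_{\res b=i}h_b(\lambda)=|\{m:\kappa_m=i\}|-2n_i+n_{i-1}+n_{i+1}.
\end{equation}
The \emph{defect}
$\df\lambda=\sum_m n_{\kappa_m}-\frac12\sum_i(n_i-n_{i+1})^2$ therefore increases
by $H_i-1$ when a node of residue $i$ is added. Hence, as in \cite{BKW},
\begin{equation}\label{defect}
\deg\TT+\codeg\TT=\df\lambda .
\end{equation}
The \emph{Plancherel measure} on multipartitions of $n$ is
$\Pl_n(\lambda)=|\Std(\lambda)|^2/(l^nn!)$.

\subsection{The Poissonised path}

Fix a real number $N\geq2$. Choose $n$ from the Poisson distribution of mean
$lN^2$, then $\lambda$ from $\Pl_n$, and then $\TT^-,\TT^+\in\Std(\lambda)$
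uniformly and independently. Choose $n$ independent times on each of the
half-lines $s<0$ and $s>0$, with density $2\ee^{-2|s|}$. At the negative times
add the nodes of $\lambda$ in the order given by $\TT^-$. At the positive times
remove them in the reverse of the order given by $\TT^+$. The resulting path has
probability
\begin{equation}\label{weight}
\ee^{-lN^2}\prod_{\text{steps}}2N\ee^{-2|s|}\,ds .
\end{equation}
Its law is invariant under reversing time, permuting the components and
transposing any component. We put $\rho(s)=N\ee^{-|s|}$.

We encode $\lambda$ by particles at the \emph{sites} $(\lambda^{(m)}_r-r,m)$,
$r\geq1$. Let $\psi_p$ and $\psi_p^*$ be the fermionic operators creating and
annihilating a particle at $p$, and let $\eta_p=\psi_p\psi_p^*$. The two sites of
a diagonal $a=(x,m)$ are $a^-=(x-1,m)$ and $a$ itself. The operator
$F_a=\psi_a\psi^*_{a^-}$ adds a node on $a$, the operator
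$E_a=\psi_{a^-}\psi_a^*$ removes one, and $h_a=\eta_{a^-}-\eta_a$. At time $s$ we
write $M_a$ for $F_a$ if $s<0$, and for $E_a$ if $s>0$.

Let $J_k$ denote the Bessel functions, so that
$\sum_kJ_k(2\rho)z^k=\ee^{\rho(z-1/z)}$. Given a polynomial $O$ in the fermionic
operators, we obtain $O(s)$ from it by substituting
\[
\psi_{(x,m)}(s)=\sum_jJ_{x-j}(2\rho(s))\,\ee^{s(j+\frac12)}\psi_{(j,m)},\qquad
\psi^*_{(x,m)}(s)=\sum_jJ_{x-j}(2\rho(s))\,\ee^{-s(j+\frac12)}\psi^*_{(j,m)}.
\]
Angle brackets denote the matrix coefficient at the empty multipartition.
Operators at later times are always placed to the left.

\begin{lem}\label{corr}
For $1\leq v\leq V$, let $a_v$ be a diagonal and let $f_v$ be a polynomial in the
$\eta_p$ which does not involve the sites of $a_v$. Consider the $V$-tuples of
distinct steps whose $v$th member occurs on $a_v$ at a time in $ds_v$. The
expected sum of $\prod_vf_v$ over these tuples is
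\[
\Big\langle\prod_v(M_{a_v}f_v)(s_v)\Big\rangle\prod_v2\rho(s_v)\,ds_v .
\]
Likewise $\EE f(\lambda)=\langle f(0)\rangle$ for any polynomial $f$ in the
$\eta_p$.
\end{lem}

\begin{proof}
This is the calculation of \cite{Oko,OR}. Let $F=\sum_aF_a$ and $E=\sum_aE_a$.
Sum \eqref{weight} over the unmarked steps. The result is
$\ee^{-lN^2}\prod_v2N\ee^{-2|s_v|}ds_v$ times the vacuum coefficient of the
operators $M_{a_v}f_v$, interlaced with exponentials of $E$ and $F$. For an
operator inserted at time $s$, the exponentials of $F$ to its right have total
parameter $\rho(s)\ee^{s}$. Those of $E$ to its left have total parameter
$\rho(s)\ee^{-s}$.

Move all exponentials of $F$ to the far left and all those of $E$ to the far
right, where they fix the vacuum. As $[E,F]=l$, passing them through each other
cancels $\ee^{-lN^2}$. The series $\sum_x\psi_{(x,m)}z^x$ at time $s$ is
multiplied by $\exp(\rho(s)(\ee^{-s}z-\ee^s/z))$, and
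$\sum_x\psi^*_{(x,m)}z^{-x}$ by the inverse of this. So $\psi_{(x,m)}$ becomes
$\ee^{-s(x+1/2)}\psi_{(x,m)}(s)$, and $\psi^*_{(x,m)}$ becomes
$\ee^{s(x+1/2)}\psi^*_{(x,m)}(s)$. These scalars cancel in $\eta_p$, and
contribute $\ee^{|s|}$ in $M_a$. All series converge, because
\begin{equation}\label{decay}
|J_k(2\rho)|\leq\rho^{|k|}/|k|!\,. \qedhere
\end{equation}
\end{proof}

For $s\geq s'$ we write $\delta=s-s'$, $\rho=\rho(s)$ and $\rho'=\rho(s')$. The
\emph{propagators} are the matrices
\[
P^-_{pq}=\langle\psi_p(s)\psi^*_q(s')\rangle,\qquad
P^+_{pq}=\langle\psi^*_p(s)\psi_q(s')\rangle .
\]
They vanish between different components. On one component
$P^\pm=U_\rho D^\pm U_{\rho'}^{T}$. Here $U_\rho=(J_{x-j}(2\rho))_{x,j}$ is
orthogonal, and $D^\pm$ is diagonal, with entries $\ee^{-\delta|j+1/2|}$ for
$\pm(j+\frac12)>0$ and $0$ otherwise.

\begin{lem}\label{est}
The following hold.
\begin{itemize}
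\item[$(i)$] The matrices $P^\pm$ have operator norm at most $1$ and trace norm
at most $l/\delta$.
\item[$(ii)$] If $\delta\leq1$, then $\sum_{x,y}(x-y)^2|P^\pm_{xy}|^2\leq CN^2$
on each component.
\item[$(iii)$] We have $\langle h_{(x,m)}(s)\rangle=J_x(2\rho)^2$. The function
$w_{(x,m)}=\langle M_{(x,m)}(s)\rangle$ of $x$ is bounded by $1$, has total
variation at most $1$, and has sum $\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Part $(i)$ is clear from the factorisation. For $(ii)$, let $Z$ be multiplication
by $x$, and let $\Sigma$ be the sum of the two unit shifts. The recurrence
$kJ_k(2\rho)=\rho(J_{k-1}(2\rho)+J_{k+1}(2\rho))$ says that
$ZU_\rho=U_\rho(Z+\rho\Sigma)$. Hence
\[
[Z,P^\pm]=U_\rho\big(\rho[\Sigma,D^\pm]+(\rho-\rho')D^\pm\Sigma\big)U_{\rho'}^T .
\]
The diagonal of $D^\pm$ has total variation at most $2$, so $[\Sigma,D^\pm]$ has
bounded Hilbert--Schmidt norm. Also $|\rho-\rho'|\leq N\delta$, and $D^\pm$ has
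Hilbert--Schmidt norm at most $\delta^{-1/2}$. This proves $(ii)$.

For $(iii)$, abbreviate $J_k(2\rho)$ to $J_k$. We have
$\langle\eta_{(x,m)}\rangle=\sum_{k>x}J_k^2$ and
$w_{(x,m)}=\sum_{k\geq x}J_kJ_{k+1}$. Now use $\sum_kJ_k^2=1$, together with
$\sum_kJ_kJ_{k+1}=0$ and $\sum_kkJ_kJ_{k+1}=\rho$.
\end{proof}

Given an operator $A=\sum A_{pq}\psi_p\psi_q^*$, possibly with a constant added,
we put $\tilde A(s)=A(s)-\langle A(s)\rangle$. By Wick's theorem,
$\langle\tilde A_1(s_1)\cdots\tilde A_f(s_f)\rangle$ is a sum over the
fixed-point-free permutations of $\{1,\dots,f\}$. Each term is a product over
cycles, which we call \emph{loops}. A loop contributes
$\pm\tr(A_{i_1}PA_{i_2}P\cdots)$, where each $P$ is, up to transposition, a
propagator between the times of its two neighbours.

We call $A$ \emph{tame} if its matrix has norm $O(1)$ and rank $O(N)$. Consider a
loop of bounded length made of tame operators. In its trace we may estimate any
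one factor by its trace norm, and the rest by their operator norms. By Lemma
\ref{est}$(i)$, the loop is therefore
\begin{equation}\label{loop}
O\big(\min(N,|s-s'|^{-1})\big)
\end{equation}
for any two times $s,s'$ which occur on it.

\subsection{Cumulants of the degree}

Let $L=\lceil4N\rceil$ and $\DD=\{(x,m):|x|\leq L\}$. In the formula
$h_b=\eta_{b^-}-\eta_b$ for $b\in\DD$, we now replace $\eta_{(-L-1,m)}$ by $1$
and $\eta_{(L,m)}$ by $0$. The numbers $\langle h_b(s)\rangle$, for $b\in\DD$,
are then non-negative with sum $l$. Let $\chi(a,b)$ be a function of $\sgn(a,b)$
alone, with $|\chi|\leq1$ and $\chi(a,a)=0$. For a measurable function
$\alpha:\RR\to[-1,1]$ we define
\[
d_a=\sum_{b\in\DD,\ b\sim a}\chi(a,b)h_b,\qquad
X(\alpha)=\sum_{\text{steps }(a,s),\ a\in\DD}\alpha(s)\,d_a,\qquad
\|\alpha\|=\int|\alpha(s)|\ee^{-|s|}ds,
\]
where $d_a$ is evaluated at the time of the step. Since $e\geq2$, it does not
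involve the sites of $a$.

By Lemma \ref{corr} and \eqref{decay}, the probability that $\lambda$ has a row
or column of length at least $L$ tends to zero as $N\to\infty$. Outside this
event the truncations have no effect.

\begin{lem}\label{vertex}
For $r\geq1$, the operator $\sum_{a\in\DD}(M_ad_a^r)(s)$ is a constant of size
$O(N)$ plus a linear combination of products
$\tilde A_1(s)\cdots\tilde A_f(s)$ of tame operators, with $1\leq f\leq r+1$. The
coefficients of the products of length $f$ have total absolute value
\[
O\big(N^{r-1-(f-2)^+}\log^rN\big),\qquad\text{where }x^+=\max(x,0).
\]
\end{lem}

\begin{proof}
Substitute $M_a=w_a+\tilde M_a$ and $d_a=\langle d_a\rangle+\tilde d_a$. Both
means are bounded. So it is enough to treat the sums
$\sum_ac(a)\tilde M_a\tilde d_a^{\,j}$ and $\sum_ac(a)\tilde d_a^{\,j}$, with
$c$ bounded and $0\leq j\leq r$.

Number the elements of $\DD$ in order of position. Then $\chi(a,b)$ is a step
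function of the difference of the numbers of $a$ and $b$. Its Fourier expansion
modulo $2|\DD|$ has the form
$\sum_\xi\beta_\xi\,\xi(a)\overline{\xi(b)}$, with $|\xi|=1$ and
$\sum|\beta_\xi|=O(\log N)$. Insert this in each factor of the first sum, and
separate the $e$ residues. We obtain products of $f=j+1$ tame operators, with
total coefficient $O(\log^jN)$. As $(f-2)^+\leq r-1$, this is allowed.

Each $d_a$ is tame, so the second sum has $f=j$ and total coefficient $O(N)$.
This is allowed if $j=0$ or if $r\geq2$. There remains the case $r=j=1$, that is,
\[
\sum_aw_a\tilde d_a=\sum_{b\in\DD}q_b\tilde h_b,\qquad
q_b=\sum_{a\in\DD,\ a\sim b}\chi(a,b)w_a
=\frac1e\sum_{a\in\DD}\chi(a,b)w_a+O(1).
\]
The last equality holds because $\chi(\cdot,b)$ and $w$ have bounded variation on
each component. It shows that $q_b$ changes by $O(1)$ between adjacent diagonals.
These differences are the coefficients of the $\eta_p$ in $\sum q_bh_b$, and so
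this operator is tame.
\end{proof}

\begin{prop}\label{cum}
For every $k\geq1$, the $k$th cumulant satisfies
\[
|\Cum_k X(\alpha)|\leq C_k\|\alpha\|\,N^{k+1}\log^{2k}N .
\]
\end{prop}

\begin{proof}
Expand $X(\alpha)^k$ as a sum over $k$-tuples of steps, and group equal steps
together. This partitions $\{1,\dots,k\}$ into \emph{vertices} $v$, of sizes
$r_v$. By Lemma \ref{corr}, the vertex $v$ carries a time $s_v$, the measure
$2\rho(s_v)\alpha(s_v)^{r_v}ds_v$, and the operator of Lemma \ref{vertex} with
$r=r_v$. Choose one term of this operator, and call its $f_v$ factors the
\emph{legs} of $v$. Wick's theorem arranges the legs into loops.

Form the bipartite multigraph on the vertices and loops, with one edge for each
leg. The integral attached to it is the product of those attached to its
connected components. By the moment--cumulant formula, $\Cum_k X(\alpha)$ is
therefore the sum of the contributions of the connected graphs. If some vertex of
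a connected graph has no legs, then it is the only vertex, and the contribution
is $O(\|\alpha\|N^2)$. So assume that every $f_v\geq1$.

Choose a spanning tree, rooted at a loop. Call a vertex \emph{special} if it has
a child and all its legs are edges of the tree. For each special vertex $v$, mark
one of its children $c(v)$. The loop $c(v)$ has at least two legs, exactly one of
which belongs to $v$. So it passes through some vertex $v'\neq v$. By
\eqref{loop}, we may bound $c(v)$ by $C\min(N,|s_v-s_{v'}|^{-1})$ and each
unmarked loop by $CN$. Every vertex has at most $(f_v-2)^+$ unmarked children.
There are therefore at most $1+\sum_v(f_v-2)^+$ unmarked loops.

Integrate over the times of the special vertices, in order of increasing distance
from the root. The only marked loops through a special vertex $v$ are $c(v)$ and
possibly its parent, and the factor of the latter has already been integrated
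out. Each integration thus contributes at most
\[
C\sup_{s'}\int\ee^{-|s|}\min(N,|s-s'|^{-1})\,ds=O(\log N).
\]
If $v$ is the last special vertex, then $v'$ is not special. So at least one
variable remains, and the remaining integrations give $O(\|\alpha\|)$.

The powers of $N$ come from the factors $\rho(s_v)$, from Lemma \ref{vertex}, and
from the unmarked loops. Their total exponent is at most
\[
\sum_v\big(1+r_v-1-(f_v-2)^+\big)+1+\sum_v(f_v-2)^+=k+1. \qedhere
\]
\end{proof}

\section{The limit law for the degree}\label{two}

We now take $\chi=\frac12\sgn$, and write $X^\pm=X(\alpha)$ for $\alpha$ the
indicator function of $\pm s>0$. With probability tending to one,
$X^\pm=\frac12(\deg\TT^\pm-\codeg\TT^\pm)$. This choice of $\chi$ makes the
weighting drop out of the variance.

\subsection{Removing the weighting}

\begin{lem}\label{mean}
We have $\EE X^\pm=0$.
\end{lem}

\begin{proof}
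For $m\leq m'$, consider the part of $X^\pm$ coming from the pairs $(a,b)$ whose
set of components is $\{m,m'\}$. Transpose these two components and interchange
them (or transpose the one, if $m=m'$). This preserves the law of the path, and
exchanges the diagonals $(x,m)$ and $(-x,m')$. It acts on positions by
$y\mapsto\theta_m+\theta_{m'}-y$, and on residues by
$i\mapsto\kappa_m+\kappa_{m'}-i$. So it preserves $\sim$ and reverses $\sgn$.
\end{proof}

For $A,B\in\{M,h\}$, put
$G_{AB}(a,b)=\langle\tilde A_a(s)\tilde B_b(s')\rangle$. This is a signed sum of
at most four products $P^-_{pq}P^+_{p'q'}$, where $p,p'$ are sites of $a$ and
$q,q'$ are sites of $b$. Write $|a-b|$ for the distance between the positions of
$a$ and $b$. Lemma \ref{est} and the Cauchy--Schwarz inequality show that the row
and column sums of $|G_{AB}|$ are bounded, and that
\begin{equation}\label{G}
\sum_{a,b\in\DD}|G_{AB}(a,b)|\leq C\min(N,\delta^{-1}),\qquad
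\sum_{|a-b|>N^{3/4}}|G_{AB}(a,b)|\leq CN^{1/2}\quad(\delta\leq1).
\end{equation}

\begin{prop}\label{reduce}
We have $\Cov(X^-,X^+)=o(N^3)$ and
\[
\Var X^-=\frac12\int_{s<0}\rho\,V_1(s)\,ds
+2\iint_{s'<s<0}\rho\rho'\,V_2(s,s')\,ds\,ds'+o(N^3),
\]
where, taking $s'=s$ in the first formula,
\begin{align*}
V_1&=\sum_{a\sim b\sim b'}w_a\,G_{hh}(b,b'),\\
V_2&=\sum_{a\sim b,\ a'\sim b'}
\big(G_{MM}(a,a')G_{hh}(b,b')-G_{Mh}(a,b')G_{hM}(b,a')\big).
\end{align*}
The sums may be taken over all diagonals, with no truncation.
\end{prop}

\begin{proof}
We list the graphs in the proof of Proposition \ref{cum} for $k=2$. With one
vertex, the main term is $\sum_aw_a\langle\tilde d_a\tilde d_a\rangle$. Each of
the other terms is a constant $O(N)$, or is a single loop through $\tilde M_a$.
With two vertices, there is either a single loop or a pair of loops of length
two, and every loop passes through both vertices. By \eqref{loop}, the constants
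and single loops just mentioned contribute $O(N^2\log^3N)$. So, up to this error,
$\Var X^-$ is given by the displayed formula with $V_1$ and $V_2$ replaced by
\begin{gather*}
\sum_{a\sim b\sim b'}\sgn(a,b)\sgn(a,b')\,w_aG_{hh}(b,b'),\\
\sum_{a\sim b,\ a'\sim b'}\sgn(a,b)\sgn(a',b')
\big(G_{MM}(a,a')G_{hh}(b,b')+G_{Mh}(a,b')G_{hM}(b,a')\big),
\end{gather*}
where the sums are over $\DD$. The covariance involves only the second sum, with
$s'<0<s$. By \eqref{G} it is $O(N^2\log^3N)$.

Suppose that the two arguments of each $G$ are within $N^{3/4}$ of one another,
and that $|a-b|>2N^{3/4}$. Then the product of signs is $-1$ in the term
$G_{Mh}G_{hM}$, and $+1$ in the other two terms. For $\delta\leq1$, the summands
violating the first condition have total size $O(N^{3/2})$, by \eqref{G}. Those
violating the second have total size $O(N^{7/4})$, since there are $O(N^{7/4})$
such pairs $(a,b)$ and the row sums are bounded. Replacing the signs therefore
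changes the variance by at most
\[
CN^{11/4}+CN^2\int_0^\infty\min(N^{7/4},\delta^{-2})\,d\delta=O(N^{23/8}).
\]

Finally, consider the rows and columns of $P^-$ at sites $x\geq L-1$, and those
of $P^+$ at sites $x\leq-L$. By \eqref{decay}, the sum of their Euclidean norms
is exponentially small in $N$, uniformly in $s$ and $s'$. The same is true of
$\sum_{a\notin\DD}|w_a|$. Removing the truncation therefore makes an
exponentially small change.
\end{proof}

\subsection{The variance}

Let $\omega\neq1$ be an $e$th root of unity. Write $\omega-1=R\zeta$, with $R>0$
and $|\zeta|=1$; then $\zeta^2=-\omega$. Put
\[
A^0_\omega=\sum_a\omega^{\res a}\eta_a,\qquad
A^1_\omega=F_\omega=\sum_a\omega^{\res a}F_a,\qquad
H_\omega=\sum_a\omega^{\res a}h_a .
\]
We use only the centred forms of these operators. They satisfy
$\tilde H_\omega=R\zeta\tilde A^0_\omega$. We also define the real functions
\[
\gamma_k(\tau)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}
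\cos\varphi\;\ee^{-\ii k\varphi}\exp(-\tau\ee^{-\ii\varphi})\,d\varphi .
\]

\begin{lem}\label{current}
Let $\varepsilon,\varepsilon'\in\{0,1\}$, and let $\omega,\omega'\neq1$. If
$\omega\omega'\neq1$, then
$\langle\tilde A^\varepsilon_\omega(s)\tilde A^{\varepsilon'}_{\omega'}(s')\rangle=O(1)$.
For fixed $s<0$ and $\tau\geq0$, put $z=2R\rho(s)$ and $s'=s-\tau/z$. Then
\[
\lim_{N\to\infty}\frac1z
\big\langle\tilde A^\varepsilon_\omega(s)\tilde A^{\varepsilon'}_{\bar\omega}(s')\big\rangle
=l\,\zeta^\varepsilon(-\zeta)^{-\varepsilon'}\gamma_{\varepsilon+\varepsilon'}(\tau).
\]
\end{lem}

\begin{proof}
Multiplying generating functions gives
$\sum_y\omega^yJ_y(2\rho)J_{y-k}(2\rho)=\zeta^kJ_k(2R\rho)$. Hence the
correlation for $\omega$ and $\omega'=1+R'\zeta'$ is
\[
\sum_{m=1}^l(\omega\omega')^{\kappa_m}\sum_{k\geq1}
\Big(\sum_{j=-k}^{-1}\omega^j\omega'^{\,j+k}\Big)
\zeta^{\varepsilon+k}\zeta'^{\,\varepsilon'-k}
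J_{\varepsilon+k}(2R\rho)J_{\varepsilon'-k}(2R'\rho')\,\ee^{-k\delta}.
\]
If $\omega\omega'\neq1$, the inner geometric sum is bounded, and the
Cauchy--Schwarz inequality gives the first claim. If $\omega'=\bar\omega$, we use
$\zeta^2=-\omega$ and $J_{-k}=(-1)^kJ_k$ to rewrite the expression as
\[
lz\,\zeta^\varepsilon(-\zeta)^{-\varepsilon'}
\sum_{k\in\ZZ}g(k/z)J_{k+\varepsilon}(z)J_{k-\varepsilon'}(z'),
\qquad g(y)=y^+\ee^{-\tau y},\quad z'=z\ee^{-\tau/z}.
\]
Let $\partial=-\ii\,d/d\varphi$, acting on $L^2$ of the circle with normalised
measure. By Parseval's identity, the last sum is the inner product of
$g(\partial/z)\,\ee^{\ii z\sin\varphi-\ii\varepsilon\varphi}$ with
$\ee^{\ii z'\sin\varphi+\ii\varepsilon'\varphi}$. Conjugation by
$\ee^{\ii z\sin\varphi}$ turns $\partial/z$ into $\cos\varphi+\partial/z$. This
tends to $\cos\varphi$ on smooth functions, and hence in the strong resolvent
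sense. As $z-z'\to\tau$, the inner product tends to
\[
\frac1{2\pi}\int_{-\pi}^{\pi}g(\cos\varphi)\,
\ee^{\ii\tau\sin\varphi-\ii(\varepsilon+\varepsilon')\varphi}\,d\varphi
=\gamma_{\varepsilon+\varepsilon'}(\tau).
\]
When $\tau=0$ the function $g$ is unbounded, but we may first truncate it, since
$\sum_k(k/z)^2J_k(z)^2=\frac12$.
\end{proof}

\begin{prop}\label{var}
With $\sigma$ as in \eqref{sigma}, we have
$\Var X^\pm=(\sigma^2+o(1))(lN^2)^{3/2}$.
\end{prop}

\begin{proof}
By time reversal it is enough to treat $X^-$. Write each condition $a\sim b$ as
$\frac1e\sum_\omega\omega^{\res a-\res b}$. Since $\sum_bh_b$ is constant, the
root $\omega=1$ contributes nothing to $V_2$. Omitting the tildes and the times,
we obtain
\[
V_2=\frac1{e^2}\sum_{\omega,\omega'\neq1}
\Big(\langle F_\omega F_{\omega'}\rangle\langle H_{\bar\omega}H_{\bar\omega'}\rangle
-\langle F_\omega H_{\bar\omega'}\rangle\langle H_{\bar\omega}F_{\omega'}\rangle\Big).
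\]
Fix $s$ and $N\delta$. By Lemma \ref{current}, the only correlations of order $N$
are, up to $o(N)$,
\[
\langle F_\omega F_{\bar\omega}\rangle=-lz\gamma_2,\quad
\langle H_{\bar\omega}H_\omega\rangle=lzR^2\gamma_0,\quad
\langle F_\omega H_{\bar\omega}\rangle=lzR\gamma_1,\quad
\langle H_{\bar\omega}F_\omega\rangle=-lzR\gamma_1,
\]
where each $\gamma_k$ is evaluated at $z\delta$. By Lemma \ref{est}$(iii)$, the
sum of $w_a$ over one residue class is $l\rho/e+O(1)$. Therefore
\[
V_1=\frac{l^2}{e^2}\sum_{\omega\neq1}R^2z\rho\,\gamma_0(0)+o(N^2),\qquad
V_2=\frac{l^2}{e^2}\sum_{\omega\neq1}R^2z^2(\gamma_1^2-\gamma_0\gamma_2)(z\delta)+o(N^2).
\]
The first bound in \eqref{G} justifies dominated convergence in Proposition
\ref{reduce}. Since $z=2R\rho$ and $\int_{s<0}\rho^3ds=N^3/3$, we find that
\begin{equation}\label{almost}
\lim_{N\to\infty}\frac{\Var X^-}{N^3}
=\frac{2l^2}{3e^2}\Big(\sum_{\omega\neq1}R^3\Big)
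\Big(\frac{\gamma_0(0)}2+2\int_0^\infty(\gamma_1^2-\gamma_0\gamma_2)\,d\tau\Big).
\end{equation}
Now $\gamma_k'=-\gamma_{k+1}$ and $\gamma_1(0)=\frac14$. Integration by parts
shows that the last bracket is $4\int_0^\infty\gamma_1^2\,d\tau$. Integrating
first over $\tau$, and then substituting $\varphi=u+v$ and $\varphi'=u-v$, we get
\begin{align*}
4\pi^2\int_0^\infty\gamma_1^2\,d\tau
&=\iint\frac{\cos\varphi\cos\varphi'}{\ee^{\ii\varphi}+\ee^{\ii\varphi'}}\,d\varphi\,d\varphi'
=\iint_{|u|+|v|\leq\pi/2}(\cos^2v-\sin^2u)\frac{\cos u}{\cos v}\,du\,dv\\
&=\frac43\int_{-\pi/2}^{\pi/2}\cos^2v\,dv=\frac{2\pi}3 .
\end{align*}
So the last bracket in \eqref{almost} is $2/(3\pi)$. The values of $R$ are
$2\sin(\pi j/e)$ for $1\leq j<e$, and the limit is $l^{3/2}\sigma^2$.
\end{proof}

\subsection{The central limit theorem}

Let $\Phi$ denote the standard normal distribution function.

\begin{thm}\label{clt}
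Fix $e\geq2$, $l\geq1$ and $\kappa$, and choose any weighting for each $n$. If
$\lambda$ is distributed according to $\Pl_n$, then
\[
\sup_{y\in\RR}\left|
\frac{|\{\TT\in\Std(\lambda):\deg\TT\leq\frac{ln}{2e}+y\sigma n^{3/4}\}|}{|\Std(\lambda)|}
-\Phi(y)\right|
\]
tends to zero in probability as $n\to\infty$.
\end{thm}

\begin{proof}
We begin with the Poissonised path. For $k\geq3$ we have $k+1<3k/2$. By
Proposition \ref{cum}, the higher cumulants of any linear combination of the
variables $X^\pm/(lN^2)^{3/4}$ therefore tend to zero. By Lemma \ref{mean} and
Propositions \ref{reduce} and \ref{var}, these two variables converge to
independent centred Gaussians of variance $\sigma^2$.

The truncated $H_i$ have bounded means, and variances $O(N)$ by \eqref{G}. By
\eqref{hub}, the differences $n_i-n_j$ are then $O(N^{1/2})$ in probability.
Hence $\df\lambda=l^2N^2/e+O(N)$ in probability. By \eqref{defect}, the variables
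\[
Y^\pm=\big(\deg\TT^\pm-l^2N^2/2e\big)/(lN^2)^{3/4}
\]
have the same joint limit. Fix $\xi\in\RR$, and put
$c=\ee^{-\sigma^2\xi^2/2}$ and
$\phi_N(\lambda)=\EE[\ee^{\ii\xi Y^-}\mid\lambda]$. The two tableaux are
independent given $\lambda$. So $\EE\phi_N\to c$ and
$\EE|\phi_N|^2=\EE\,\ee^{\ii\xi(Y^--Y^+)}\to c^2$. That is,
\begin{equation}\label{L2}
\EE|\phi_N-c|^2\longrightarrow0 .
\end{equation}

We now pass to a fixed size $n$. Let $\TT_1\subset\TT_2\subset\cdots$ be the
Plancherel growth process, in which $\TT_k$ equals a given standard tableau of
shape $\mu$ with probability $|\Std(\mu)|/(l^kk!)$. Its shape $\lambda^k$ has law
$\Pl_k$. Given $\lambda^k,\lambda^{k+1},\dots$, the tableau $\TT_k$ is uniform in
$\Std(\lambda^k)$. The first half of the Poissonised path is this process, run at
the times of an independent Poisson process.

Define $N_\pm$ by $lN_\pm^2=n\pm n^{0.51}$. Run the path with $N=N_+$, and put
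$s_0=\log(N_-/N_+)=O(N^{-0.98})$. The numbers $n_-$ and $n_+$ of steps before the
times $s_0$ and $0$ are Poisson, of means $lN_-^2$ and $lN_+^2$. Divide $[s_0,0]$
into $\lceil N^5\rceil$ equal intervals. With probability tending to one,
$n_-\leq n\leq n_+$, no interval contains two steps, and the truncations have no
effect. In that case $\deg\TT_n-\deg\TT_{n_-}=X(\mathbf 1_{(s_0,s]})$ for some
division point $s$, where now $\chi$ is the indicator function of $\sgn=1$.

By Proposition \ref{cum}, each of these $O(N^5)$ variables has $k$th cumulant
$O(N^{1.03k})$ for all $k$, and so has $100$th moment $O(N^{103})$. It exceeds
$N^{1.1}$ in absolute value with probability $O(N^{-7})$. Therefore
\begin{equation}\label{close}
(\deg\TT_n-\deg\TT_{n_-})/n^{3/4}\longrightarrow0\quad\text{in probability}.
\end{equation}

Put $W_k=\exp\big(\ii\xi(\deg\TT_k-ln/2e)/n^{3/4}\big)$, and let $f$ be any
function with $|f|\leq1$. The variable $f(\lambda^n)\mathbf 1_{n_-\leq n}$ is
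determined by $n_-$ and the shapes $\lambda^k$ with $k\geq n_-$. Conditioning on
these and using \eqref{close}, we obtain
\[
\EE\big[(W_n-c)f(\lambda^n)\big]
=\EE\big[(\phi_{N_-}(\lambda^{n_-})-c)f(\lambda^n)\mathbf 1_{n_-\leq n}\big]+o(1).
\]
By \eqref{L2} this tends to zero, uniformly in $f$. Hence
$\EE[W_n\mid\lambda^n]\to c$ in $L^1$ for every $\xi$. By Fubini's theorem, every
subsequence has a further subsequence along which, almost surely, the convergence
holds for almost every $\xi$. L\'evy's continuity theorem and the continuity of
$\Phi$ complete the proof.
\end{proof}

\section{Graded decomposition numbers}

In this section we apply Theorem \ref{clt} to Hecke and Cherednik algebras.

\subsection{Cyclotomic Hecke algebras}

Let $\Bbbk$ be any field, and let $\mathcal H_n(\kappa)$ be the cyclotomic
Khovanov--Lauda--Rouquier algebra over $\Bbbk$ of type $\hat A_{e-1}$ and
multicharge $\kappa$. By \cite{BK1}, every Hecke algebra of type $G(l,1,n)$ of
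quantum characteristic $e$, degenerate or not, with integral parameters is of
this form. A weighting is \emph{well-separated} if
$|\theta_m-\theta_{m'}|>2n$ for all $m\neq m'$. If $e=2$, we assume from now on
that $\theta$ is well-separated; this is no restriction when $l=1$.

\begin{thm}[\cite{HM} for well-separated $\theta$, and \cite{Web,Bow} in
general]\label{cell}
The algebra $\mathcal H_n(\kappa)$ is graded cellular. Its cell modules
$S_\theta(\lambda)$ are labelled by the $l$-multipartitions of $n$, and
\[
\Dim S_\theta(\lambda)=\sum_{\TT\in\Std(\lambda)}t^{\deg\TT}.
\]
Each simple module $D$ may be graded so that $\Dim D$ is invariant under
$t\mapsto t^{-1}$.
\end{thm}

With this grading on $D$, we put
$d_{\lambda D}(t)=\sum_k[S_\theta(\lambda):D\langle k\rangle]\,t^k$.

\begin{defn}
The \emph{layer distribution} of $\lambda$ is the probability measure
$\nu_\lambda$ on $\ZZ$ given by
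\[
\sum_k\nu_\lambda(k)\,t^k
=\frac1{\dim S_\theta(\lambda)}\sum_Dd_{\lambda D}(t)\dim D .
\]
\end{defn}

Unlike the graded dimension, $\nu_\lambda$ is defined by the simple modules, and
so may depend on $\Bbbk$.

\begin{thm}\label{decomp}
Fix $y,\epsilon>0$. With $\Pl_n$-probability tending to one, the inequality
\[
\nu_\lambda\Big\{k:\Big|k-\frac{ln}{2e}\Big|>y\sigma n^{3/4}\Big\}
\leq4\Phi(-y)+\epsilon
\]
holds simultaneously for all fields $\Bbbk$. The convergence is uniform in the
weighting.
\end{thm}

\begin{proof}
We have $\Dim S_\theta(\lambda)=\sum_Dd_{\lambda D}(t)\Dim D$, and all
coefficients are non-negative. By symmetry, at least half of the dimension of
$D\langle k\rangle$ lies in degrees $\geq k$, and at least half in degrees
$\leq k$. So each tail of $\nu_\lambda$ is at most twice the corresponding tail
of the degree of a uniform element of $\Std(\lambda)$. Now apply Theorem
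\ref{clt}.
\end{proof}

\begin{rmk}
The proof gives only an upper bound for the width of $\nu_\lambda$. We do not
know how the variance $\sigma^2n^{3/2}$ is shared between the decomposition
numbers and the graded dimensions of the simple modules.
\end{rmk}

\subsection{The rational Cherednik algebra}

Let $\Bbbk=\CC$ and $e\geq3$, and let $A(n,\theta,\kappa)$ be the diagrammatic
Cherednik algebra. We use the following results of \cite{Web}, the last of which
rests on \cite{Los,RSVV}.
\begin{itemize}
\item[$(i)$] The module category of $A(n,\theta,\kappa)$ is equivalent to
category $\mathcal O$ for a rational Cherednik algebra of type $G(l,1,n)$.
\item[$(ii)$] The Knizhnik--Zamolodchikov functor is a graded idempotent
truncation to $\mathcal H_n(\kappa)$. It sends the standard module
$\Delta(\lambda)$ to $S_\theta(\lambda)$, and each self-dual simple module to a
self-dual simple module or to zero.
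\item[$(iii)$] The basic algebra of $A(n,\theta,\kappa)$ is Koszul.
\end{itemize}
For $M\in\mathcal O$, the dimension of its image under this functor is the rank
of $M$ as a module over $\CC[x_1,\dots,x_n]$, by \cite{GGOR}.

\begin{cor}\label{radical}
Let $k_n=ln/2e+y_nn^{3/4}$ be non-negative integers, and let $\lambda$ be
distributed according to $\Pl_n$. Then, in probability,
\[
\frac{\rank\rad^{k_n}\Delta(\lambda)}{\rank\Delta(\lambda)}\longrightarrow
\begin{cases}1&\text{if }y_n\to-\infty,\\0&\text{if }y_n\to+\infty.\end{cases}
\]
\end{cor}

\begin{proof}
The basic algebra is semisimple in degree zero, and is generated in degrees zero
and one. Its standard modules are generated in degree zero. So the composition
factors of $\rad^k\Delta(\lambda)$ are exactly those of $\Delta(\lambda)$ with
shift at least $k$. The ratio in question is therefore
$\nu_\lambda\{k:k\geq k_n\}$, and Theorem \ref{decomp} applies.
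\end{proof}

\subsection{The level one case}\label{levelone}

When $l=1$ and $\Bbbk$ has characteristic $p=e$, the algebra
$\mathcal H_n(\kappa)$ is the group algebra of the symmetric group \cite{BK1}.

\begin{cor}
Fix a prime $p$, and let $\sigma$ be given by \eqref{sigma} with $l=1$ and $e=p$.
For every $y\in\RR$,
\[
\frac1{n!}\sum_{k\leq n/p+y\sqrt2\,\sigma n^{3/4}}\dim(\mathbb F_p\mathfrak S_n)_k
\longrightarrow\Phi(y).
\]
\end{cor}

\begin{proof}
By Theorem \ref{cell}, the graded dimension of the algebra is
$\sum_\lambda(\Dim S(\lambda))^2$. After division by $n!$, this is the generating
function for the sum of the degrees of two independent uniform tableaux of a
common Plancherel shape. Now apply Theorem \ref{clt}.
\end{proof}

For instance, $2\sigma^2=16/(9\pi)$ when $p=2$. The same proof applies to
$\mathcal H_n(\kappa)$ in any level, with centre $ln/e$.

Finally, let $e\geq3$. Consider the Gram matrix of the Murphy basis of
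$S(\lambda)$ for the generic Hecke algebra of $\mathfrak S_n$. We regard it as a
matrix over the localisation of $\CC[q]$ at a primitive $e$th root of unity.

\begin{cor}
Let $y_n\to\infty$, and let $\lambda$ be distributed according to $\Pl_n$. The
proportion of the elementary divisors of the Gram matrix whose valuation lies
within $y_nn^{3/4}$ of $n/2e$ tends to one in probability.
\end{cor}

\begin{proof}
The number of elementary divisors of valuation $k$ is the dimension of the $k$th
layer of the Jantzen filtration. By \cite{Sha} and \cite{BK2}, the multiplicity
of $D$ in this layer is the coefficient of $t^k$ in $d_{\lambda D}(t)$. So the
valuations have distribution $\nu_\lambda$, and Theorem \ref{decomp} applies.
\end{proof}

\begin{thebibliography}{GGOR}

\bibitem[BO]{BO} A.~Borodin and G.~Olshanski, \emph{Stochastic dynamics related
to Plancherel measure on partitions}, Amer. Math. Soc. Transl. Ser. 2
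\textbf{217} (2006).

\bibitem[Bow]{Bow} C.~Bowman, \emph{The many integral graded cellular bases of
Hecke algebras of complex reflection groups}, Amer. J. Math. \textbf{144} (2022).

\bibitem[BCS]{BCS} C.~Bowman, A.~G.~Cox and L.~Speyer, \emph{On graded
decomposition numbers for rational Cherednik algebras}, arXiv preprint (2015).

\bibitem[BK1]{BK1} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke
algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).

\bibitem[BK2]{BK2} J.~Brundan and A.~Kleshchev, \emph{Graded decomposition
numbers for cyclotomic Hecke algebras}, Adv. Math. \textbf{222} (2009).

\bibitem[BKW]{BKW} J.~Brundan, A.~Kleshchev and W.~Wang, \emph{Graded Specht
modules}, J. Reine Angew. Math. \textbf{655} (2011).

\bibitem[CL]{CL} O.~Costin and J.~Lebowitz, \emph{Gaussian fluctuation in random
matrices}, Phys. Rev. Lett. \textbf{75} (1995).

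\bibitem[GGOR]{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier, \emph{On the
category $\mathcal O$ for rational Cherednik algebras}, Invent. Math.
\textbf{154} (2003).

\bibitem[GD]{GD} \emph{Graded dimensions of Specht modules: formulas and
coefficient properties}, arXiv:2612.40405.

\bibitem[HM]{HM} J.~Hu and A.~Mathas, \emph{Graded cellular bases for the
cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math.
\textbf{225} (2010).

\bibitem[Los]{Los} I.~Losev, \emph{Proof of Varagnolo--Vasserot conjecture on
cyclotomic categories $\mathcal O$}, Selecta Math. \textbf{22} (2016).

\bibitem[Oko]{Oko} A.~Okounkov, \emph{Infinite wedge and random partitions},
Selecta Math. \textbf{7} (2001).

\bibitem[OR]{OR} A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of
Schur process with application to local geometry of a random 3-dimensional Young
diagram}, J. Amer. Math. Soc. \textbf{16} (2003).

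\bibitem[PS]{PS} M.~Pr\"ahofer and H.~Spohn, \emph{Scale invariance of the PNG
droplet and the Airy process}, J. Stat. Phys. \textbf{108} (2002).

\bibitem[Ros1]{Ros1} S.~Rostam, \emph{Core size of a random partition for the
Plancherel measure}, arXiv preprint (2021).

\bibitem[Ros2]{Ros2} S.~Rostam, \emph{Limit shape for regularisation of large
partitions under the Plancherel measure}, arXiv:2302.07115.

\bibitem[Rou]{Rou} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[RSVV]{RSVV} R.~Rouquier, P.~Shan, M.~Varagnolo and E.~Vasserot,
\emph{Categorifications and cyclotomic rational double affine Hecke algebras},
Invent. Math. \textbf{204} (2016).

\bibitem[Sha]{Sha} P.~Shan, \emph{Graded decomposition matrices of $v$-Schur
algebras via Jantzen filtration}, Represent. Theory \textbf{16} (2012).

\bibitem[Sos]{Sos} A.~Soshnikov, \emph{Gaussian limit for determinantal random
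point fields}, Ann. Probab. \textbf{30} (2002).

\bibitem[Spe]{Spe} L.~Speyer, \emph{The minimal counterexample to James's
conjecture}, arXiv:2601.08218.

\bibitem[Web]{Web} B.~Webster, \emph{Rouquier's conjecture and diagrammatic
algebra}, Forum Math. Sigma \textbf{5} (2017).

\bibitem[Wil]{Wil} G.~Williamson, \emph{Schubert calculus and torsion explosion},
J. Amer. Math. Soc. \textbf{30} (2017).

\end{thebibliography}

\end{document}
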